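\documentclass[aps,prd,12pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\MB}{M_\text{BH}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Distinguishing arbitrary dark matter halos with extreme mass ratio inspirals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a black hole of mass $\MB$ in a static, spherical dark matter (DM) halo of unspecified profile, we determine what can be inferred from the two orbital phases of one eccentric extreme mass ratio inspiral (EMRI) when the masses and the initial orbit are also unknown.
The gravity of the halo is included exactly in the geodesics, and radiation reaction, dynamical friction and accretion follow a prescribed local law.
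We prove that, if the final apastron lies inside the initial periastron, the phases determine the density at every radius visited, the mass ratio and the initial orbit, up to one overall scale.
The distance between two systems is bounded above and below by the distance between their frequency histories.
The theorem applies near a vacuum inspiral that satisfies an explicit nondegeneracy condition, for all but countably many initial eccentricities, and it does not restrict the outer halo.
The condition on the turning points is sharp.
For a Hernquist-type or Navarro-Frenk-White-type halo of mass $M$ and scale radius $a_0$, the dephasing that survives a refit of all parameters is, up to constant factors, $(\MB/\mu)(M\MB/a_0^2)(\MB/a_0)^j$, where $\mu$ is the mass of the small body.
Here $j=0$ for a vacuum fit, $j=1$ for a Burkert-type fit, and $j=2$ when one of the two types is fitted with the other.
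\end{abstract}

\maketitle

\section{Introduction}

The evidence for dark matter (DM) comes from galactic and larger scales \cite{Bertone}, and little is known about its distribution close to a supermassive black hole (SMBH).
The Hernquist, Navarro-Frenk-White (NFW) and Burkert profiles \cite{Hernquist,NFW,Burkert} describe whole galaxies, and the growth of the SMBH can change them greatly near the center \cite{Gondolo}.
A measurement in this region should therefore not depend on a choice of profile.

In an extreme mass ratio inspiral (EMRI), a stellar-mass compact object (SCO) completes many thousands of orbits near the SMBH, and the Laser Interferometer Space Antenna will follow their phases through the emitted gravitational waves (GWs) \cite{LISA}.
A halo changes these phases through its gravity, dynamical friction and accretion \cite{Eda,Kavanagh,Vicente}.
In vacuum, Ryan showed that a nearly circular inspiral determines the multipole moments of the central body \cite{Ryan}.
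We look for a corresponding statement about the matter around it.

Most studies of EMRIs in halos compare a few parametrized profiles.
Relativistic halo metrics were constructed in Refs.~\cite{Cardoso,Figueiredo}, where the leading effect of the halo was identified as a redshift.
Zhao, Dai and Gong \cite{Zhao} evolved eccentric EMRIs in three types of halo with mass $M$ and scale radius $a_0$.
At fixed binary masses, they found that the Hernquist type can be distinguished from vacuum and from the other two types for $M/a_0>10^{-5}$, and that the remaining comparisons require $M/a_0>10^{-3}$.
Related comparisons were made with relativistic fluxes in Ref.~\cite{Gliorio} and for further profiles in Ref.~\cite{LiQiao}.
Parameter inference for spikes was carried out in Ref.~\cite{LiZi}, and a numerical reconstruction of the DM equation of state was proposed in Ref.~\cite{EoS}.

Fier \textit{et al.} \cite{Fier} and Alipour \textit{et al.} \cite{Alipour} showed that the redshift is absorbed by the binary masses, and they computed the residuals left by refitting for selected halos.
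Reference \cite{Alipour} is the closest to the present work.
It recovers the parameters of an exponential halo with a known inner edge from an ideal circular frequency track.
For eccentric signals it derives upper bounds on the mismatch and notes that they give no lower bound on measurability.
In Ref.~\cite{Kumari}, resonance locations were found to be sensitive to the local mass gradient without providing a unique reconstruction.
We know of no uniqueness theorem, and no lower bound on the dephasing, for an unspecified profile at finite eccentricity.

The difficulty is that an eccentric orbit responds to an average of the density between its turning points, and the averaging can erase information.
In this paper, we find when the information can be recovered.
The two phases supply two different averages, which at leading order are the two boundary derivatives of a wave in a disk.
The wave is determined once it has had time to cross the disk, and this happens when the apastron has moved inside the initial periastron.
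From this observation we obtain a uniqueness and stability theorem for arbitrary smooth, locally dilute halos, with all binary parameters free.
For the profiles of Ref.~\cite{Zhao}, it gives matching upper and lower bounds on the dephasing.

In Sec.~\ref{method}, we describe the model and state three lemmas on its linear response.
In Sec.~\ref{waveform}, we prove the main theorem and apply it to the three halo types.
Section~\ref{conclusion} discusses the results and their limits, and the appendices prove the lemmas.
We set $G=c=1$.

\section{METHOD}
\label{method}

We take the halo to have no radial pressure \cite{Cardoso,Zhao}. The metric and the field equations are
\begin{gather}
ds^2=-A\,dt^2+B\,dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad A=e^{2\nu},\qquad B=\Big(1-\frac{2m}{r}\Big)^{-1},\\
m'=4\pi r^2\rho,\qquad \nu'=\frac{m}{r(r-2m)}.
\label{field}
\end{gather}
Thus $B=1+2r\nu'$, and $\rho$ is a function of $r$, $\nu'$ and $\nu''$.
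The single function $\nu(r)$ describes both the SMBH and the halo.
We also define $N=\sqrt{AB}$, which obeys $(\ln N)'=m'/(r-2m)$ and equals one for the Schwarzschild metric.

The SCO has mass $\mu$, specific energy $E$, specific angular momentum $L$ and four-velocity $u^\alpha$.
We label a stable bound geodesic by its periastron $r_1$ and apastron $r_2$, or by
\begin{equation}
s=\frac{r_2+r_1}{2},\qquad w=\frac{r_2-r_1}{2}.
\end{equation}
The eccentricity is $e=w/s$ and the semi-latus rectum is $p=s(1-e^2)$.
The radial and azimuthal frequencies are $\Omega=(\Omega_r,\Omega_\phi)$, and an overbar denotes a time average over one radial period.

The orbit evolves adiabatically according to
\begin{equation}
\frac{d}{dt}(E,L,\ln\mu)=\mu\,\bar f,
\label{evol}
\end{equation}
where $\mu f$ collects the instantaneous rates.
Our main example combines quadrupole radiation \cite{Peters}, dynamical friction \cite{Chandra} and Bondi-Hoyle accretion \cite{Bondi}:
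\begin{equation}
\begin{split}
\dot E&=-\frac{\mu}{5N^4}\dddot Q_{jk}\dddot Q_{jk}-N^2\Gamma v^2,\qquad
\dot L=-\frac{2\mu}{5N^4}\epsilon_{3jk}\ddot Q_{jl}\dddot Q_{kl}-\Gamma r^2\dot\phi,\\
\frac{\dot\mu}{\mu}&=\frac{4\pi N\mu\rho\,\Lambda_a}{v^3},\qquad
\Gamma=\frac{4\pi\mu\rho\,(\ln\Lambda+\Lambda_a)}{v^3},\qquad
v^2=\frac{\dot r^2+r^2\dot\phi^2}{N^2}.
\end{split}
\label{law}
\end{equation}
Here $Q_{jk}=x_jx_k-r^2\delta_{jk}/3$, $\ln\Lambda>0$ is the Coulomb logarithm, and $\Lambda_a=(1+c_s^2/v^2)^{-3/2}$ for sound speed $c_s$.
This is the law of Ref.~\cite{Zhao} with three adjustments.
We take $\Lambda_a$ to be constant, we apply the accretion recoil as a local force, and we insert factors of $N$ so that the law does not depend on the normalization of $t$, as advocated in Refs.~\cite{Fier,Alipour}.

The proofs use only the following properties, so they apply to any law that has them.
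\begin{itemize}
\item[(D1)] $f=f_0+(u^r)^4f_1$, where $f_0$ is analytic in $(r,E,L,\nu,\nu',\nu'')$, and $f_1$ is analytic in these variables and $\nu'''$.
\item[(D2)] The law is invariant under the change of scale
\begin{equation}
(r,m,\mu,E,L)\to\lambda\,(r,m,\mu,E,L),\qquad A\to\lambda^2A,\qquad t\to t.
\label{scale}
\end{equation}
\item[(D3)] Circular orbits remain circular in every halo, and they decay in vacuum.
\item[(D4)] For $r\gg\MB$, the rates and their first variations about vacuum agree at leading order with those of Eq.~\eqref{law}.
\end{itemize}
Equation \eqref{law} satisfies (D1) because its rates are even in $\dot r$, and $\nu'''$ enters only through a term $\dot r^3\nu'''$ in $\dddot r$.
It satisfies (D3) because $\dot E=\Omega_\phi\dot L$ on circular orbits.

The transformation \eqref{scale} leaves $\Omega(t)$ unchanged.
It is the mass-redshift degeneracy of Refs.~\cite{Fier,Alipour}.
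We remove it by giving all systems the same initial $\mu$, which is only a choice of the unit of length.
A \emph{system} is then a triple
\begin{equation}
X=\big(\nu(r),\,E(0),\,L(0)\big).
\end{equation}
The mass ratio and the additive constant in $\nu$ remain unknown.

We next linearize about a vacuum inspiral. Variations are taken at fixed $t$, and the unperturbed $s$ serves as the evolution parameter.
For a kernel $k$ and a radial function $g$, define
\begin{equation}
\av{k\,g}=\frac1\pi\int_{-1}^{1}k(x)\,g(s+wx)\,\frac{dx}{\sqrt{1-x^2}}.
\end{equation}
Differentiation along the inspiral and integration by parts give
\begin{align}
\frac{d}{ds}\av{k\,g}&=\Big\langle k\,\Big(1+x\frac{dw}{ds}\Big)g'\Big\rangle+\Big\langle\frac{dk}{ds}\,g\Big\rangle,
\label{diff}\\
w\,\av{(1-x^2)\,k\,g'}&=\av{[xk-(1-x^2)\partial_xk]\,g}.
\label{ibp}
\end{align}
Let $Y=(\delta E,\delta L,\delta\ln\mu)$.
We write $\cO_j$ for any linear combination of the components of $Y$ and of averages $\av{k\,\delta\nu^{(i)}}$ with $i\le j$.
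Its coefficients and kernels are required to be analytic in $(x,s,w)$, including at $x=\pm1$ and $w=0$.

\begin{lemma}
\label{response}
The function $dw/ds$ is analytic and vanishes at $w=0$. The linearized equations have the form $dY/ds=\cO_2$, $\delta\Omega=\cO_2$, and
\begin{equation}
\frac{d\,\delta\Omega_\phi}{ds}=\av{K_\phi\,\delta\nu''}+\cO_1,\qquad
w\frac{d\,\delta\Omega_r}{ds}=\av{K_r\,\delta\nu''}+\cO_1.
\label{lin}
\end{equation}
At $w=0$, $K_\phi=C_\phi(s)$ and $K_r=C_r(s)\,x$.
For $w>0$, the same equations hold about any nearby smooth system, with smooth coefficients that depend continuously on that system.
\end{lemma}

The two phases respond independently to the two turning points when
\begin{equation}
\mathcal D=K_\phi|_{x=-1}\,K_r|_{x=1}-K_\phi|_{x=1}\,K_r|_{x=-1}\neq0.
\end{equation}
We call a stable vacuum orbit \emph{regular} if $\mathcal D\ne0$ and radiation reaction gives $\dot r_1<0$ and $\dot r_2<0$.
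We call a segment $w(s)$ of an inspiral regular if all orbits with $s$ in its range and $0\le w\le w(s)$ are regular.

Regularity is an open condition that involves no halo profile.
For the law \eqref{law}, Eq.~\eqref{det} expresses it in terms of vacuum quantities.
At $e=0$ it reduces to
\begin{equation}
c_\sigma\equiv\frac{5}{32}(\ln\Lambda+\Lambda_a)\,u^{-5/2}-\frac{1}{1-6u}-\frac{1}{3-6u}\ne0,\qquad u=\frac{\MB}{s}.
\label{csigma}
\end{equation}
With $\ln\Lambda=3$ as in Ref.~\cite{Zhao}, $c_\sigma>0$ for all $s\ge6.2\MB$, so orbits of small eccentricity are regular throughout this range.
Appendix~\ref{appA} also shows that, for any $e_1<1$, all orbits with $e\le e_1$ and sufficiently large $p$ are regular.

The next lemma treats the two averages that appear at $w=0$, with the half-width rescaled to one.
We denote Sobolev spaces by $H^n$.

\begin{lemma}
\label{averages}
For $g$ defined on $[-\ell-1,1]$ and $-\ell\le y\le0$, let
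\begin{equation}
U(y)=\frac1\pi\int_{-1}^1\frac{g(y+x)\,dx}{\sqrt{1-x^2}},\qquad
V(y)=\frac1\pi\int_{-1}^1\frac{x\,g(y+x)\,dx}{\sqrt{1-x^2}}.
\end{equation}
If $\ell>2$ and $n\ge1$ is an integer, then
\begin{equation}
C^{-1}\|g\|_{H^{n-1/2}}\le\|U\|_{H^n}+\|V\|_{H^n}\le C\|g\|_{H^{n-1/2}},
\end{equation}
with $C$ locally uniform in $\ell$.
\end{lemma}

The last lemma says that, in the circular limit, no halo can imitate a change of the binary parameters.

\begin{lemma}
\label{circular}
For each $s_0>6\MB$ there is an integer $k_0$ with the following property.
If a smooth solution of the linearized equations at $w=0$ has $\delta\ln\mu=0$ at $s_0$ and $\delta\Omega=O\big((s-s_0)^{k_0}\big)$, then $\delta\nu$, $\delta\nu'$ and $Y$ vanish at $s_0$.
\end{lemma}

\section{Gravitational waveforms}
\label{waveform}

The waveform of an eccentric EMRI is a sum of harmonics whose phases are integer combinations of $\Phi=(\Phi_r,\Phi_\phi)=\int\Omega\,dt$.
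We take these two phases, observed for $0\le t\le T$, as the data.
The dephasing between systems $X$ and $\tilde X$ is
\begin{equation}
\Delta\Phi=\min_{\Phi_0\in\mathbb R^2}\Big[\frac1T\int_0^T|\Phi-\tilde\Phi-\Phi_0|^2\,dt\Big]^{1/2}.
\end{equation}
Let $I=[r_1(T),r_2(0)]$ be the range of radii visited by $X$.
We measure the difference between the two systems by
\begin{equation}
d_n=\|\nu-\tilde\nu\|_{H^{n+3/2}(I)}+|E(0)-\tilde E(0)|+|L(0)-\tilde L(0)|.
\end{equation}
For $n\ge2$, this controls $m-\tilde m$ and $\rho-\tilde\rho$ at every point of $I$.

We work near a reference vacuum inspiral $X_0$, whose central mass is set to one in all estimates.
Norms in time are taken in the variable $\mu(0)t$, so no constant depends on the mass ratio.
A system is \emph{$\varepsilon$-close} to $X_0$ if its initial data differ by at most $\varepsilon$, and its $\nu$ differs by at most $\varepsilon$ in $C^{n_1}$ on a fixed interval slightly larger than the range visited by $X_0$.
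This restricts the halo only near the orbit.
The outer halo may have any compactness, since Eq.~\eqref{scale} absorbs its redshift.

\begin{theorem}
\label{main}
Assume (D1)--(D4) and fix $s_0>6\MB$.
There are an integer $n_0$ and a countable set $\mathcal Z\subset(0,1)$ such that the following holds for every regular vacuum inspiral $X_0$ that starts at $s=s_0$ with eccentricity $e_0>0$.

(a) Suppose that $e_0\notin\mathcal Z$ and
\begin{equation}
r_2(T)<r_1(0).
\label{overlap}
\end{equation}
For every $n\ge n_0$ there are $n_1$, $\varepsilon>0$ and $C$ such that any two systems that are $\varepsilon$-close to $X_0$ satisfy
\begin{equation}
C^{-1}d_n\le\|\Omega-\tilde\Omega\|_{H^{n+1}}\le C\,d_n.
\label{bilip}
\end{equation}
In particular, $\Delta\Phi=0$ if and only if the two systems have the same metric on $I$ and the same initial orbit.

(b) If $r_2(T)>r_1(0)$, the lower bound in Eq.~\eqref{bilip} fails for every $n$, even when $H^{n+1}$ is replaced by any higher Sobolev space.
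\end{theorem}

Condition \eqref{overlap} is mild for moderate eccentricity.
With $p_0=10\MB$ and $e_0=0.05$, the initial values used in Ref.~\cite{Zhao}, it holds for any final orbit with $p\le9\MB$ and $e\le0.05$.

\begin{proof}
Let $\cA$ be the linearized map $\delta X\mapsto\delta\Omega$, with $\delta\ln\mu(0)=0$, and let $\|\delta X\|_n$ be the norm that corresponds to $d_n$.
We take $n_0=k_0+2$.
Steps 1--4 show that $\cA$ is bounded below, Step 5 passes to the nonlinear problem, and Step 6 proves (b).

\emph{Step 1: a coordinate in which the orbit has constant width.}
Both turning points decrease strictly, so $r_1=\mathcal T(r_2)$ along the inspiral, with $\mathcal T'>0$ and $\mathcal T(r)<r$.
Choose a map $R$ from $[-1,1]$ onto $[r_1(0),r_2(0)]$ with $R'>0$, and extend it by $R(y-2)=\mathcal T(R(y))$.
Matching finitely many derivatives at $y=\pm1$ makes $R$ as smooth as we need.
The orbits are now labeled by $y\in[-\ell,0]$, with $r_1=R(y-1)$ and $r_2=R(y+1)$.
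Condition \eqref{overlap} is equivalent to $\ell>2$.

Substitute $r=R(y+x)$ in an average $\av{k\,g}$.
The ratios $(r-r_1)/(1+x)$ and $(r_2-r)/(1-x)$ are smooth and positive.
The result is therefore an average of $(g\circ R)(y+x)$ with the weight $(1-x^2)^{-1/2}$ and a smooth kernel $\hat k(x,y)$.
The endpoint values of $\hat k$ are positive multiples of those of $k$, with factors that do not depend on $k$.

\emph{Step 2: the null space is finite dimensional.}
Write $\hat k=\hat k_0(y)+\hat k_1(y)\,x+(1-x^2)\,\hat k_2(x,y)$.
The first two terms produce the averages $U$ and $V$ of $g\circ R$.
By Eq.~\eqref{ibp}, the third term is an average of the antiderivative of $g\circ R$.
Averaging is bounded on every $H^n$, so this term is bounded in $H^n$ by $\|g\|_{H^{n-1}}$.
With Lemma~\ref{averages}, it follows that every average maps $H^{n-1/2}$ to $H^n$, with a norm controlled by finitely many derivatives of its kernel.
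Lemma~\ref{response} then shows that $\cA$ is bounded.

Since $\mathcal D\neq0$, Eqs.~\eqref{lin} can be solved for the averages $U$ and $V$ of $\delta\nu''\circ R$.
The equation $dY/ds=\cO_2$ bounds $\|Y\|_{H^n}$ by $|Y(0)|+\|\delta\nu\|_{H^{n+1}}$.
Lemma~\ref{averages} gives
\begin{equation}
\|\delta X\|_n\le C\big(\|\cA\,\delta X\|_{H^{n+1}}+\|\delta\nu\|_{H^{n+1}}+|Y(0)|\big).
\label{fredholm}
\end{equation}
The last two terms are compact with respect to $\|\cdot\|_n$.
Hence $\cA$ has closed range and a finite-dimensional null space.

\emph{Step 3: the null space is trivial for small eccentricity.}
We now vary $e_0$ and shorten the observation as $e_0$ decreases.
Define $S(s)$ by $r_2(S(s))=r_1(s)$.
For an integer $l\ge1$ and a rational $0<q<1$, the $(l,q)$ \emph{window} is the segment from $s_0$ to $S^l\big((1-q)s_0+qS(s_0)\big)$.
It satisfies Eq.~\eqref{overlap}.
Vacuum trajectories $w(s)$ do not cross, so lowering $e_0$ lowers $w(s)$, raises $S$ and shortens the window.
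The values of $e_0$ for which the window is regular therefore form an interval $(0,e_\text{max})$, which we may assume to be nonempty.

Near any point of this interval, $R$ can be chosen analytic in $e_0$, with $\ell$ constant.
Indeed, only finitely many conditions on $R|_{[-1,1]}$ are involved: its derivatives at $\pm1$, and its value at the interior point that fixes the end of the window.
When $e_0$ changes, they are restored by adding a Hermite interpolation polynomial.
Put $w_0=e_0s_0$.
The same construction applies to $(R-s_0)/w_0$ near $e_0=0$, because $w=w_0[1+O(w_0)]$ on the window.
It gives $R=s_0+w_0[y+O(w_0)]$ and $\ell=2(l+q)$.

Suppose that $\cA$ has a nonzero null vector for a sequence $e_0\to0$.
Define
\begin{equation}
z_0=|\delta\nu(R(0))|+|\delta\nu'(R(0))|+|Y(0)|,\qquad
G_i=\|\delta\nu^{(i)}\circ R\|_{H^{1/2}(-\ell-1,1)}.
\end{equation}
Since $dR/dy$ and $ds/dy$ are $O(w_0)$, integration in $y$ gives
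\begin{equation}
G_0+G_1+\|Y\|_{H^1(-\ell,0)}\le C(z_0+w_0G_2).
\label{low}
\end{equation}
Differentiate Eqs.~\eqref{lin} $j$ times with respect to $s$, for $0\le j\le n-1$.
Using Eq.~\eqref{diff} and $dY/ds=\cO_2$, we find
\begin{equation}
\Big\langle K_{\phi,r}\Big(1+x\frac{dw}{ds}\Big)^j\delta\nu^{(j+2)}\Big\rangle=\cO_{j+1}.
\end{equation}
In the coordinate $y$, the two kernels on the left tend to $C_\phi(s_0)$ and $C_r(s_0)\,x$, together with their derivatives.
Both constants are nonzero, because $\mathcal D=2C_\phi C_r$ at $w=0$.
Lemma~\ref{averages} with $n=1$ and the bounds of Step 2 give
\begin{equation}
G_{j+2}\le C\Big(w_0G_{j+2}+\sum_{i\le j+1}G_i+\|Y\|_{H^1}\Big).
\end{equation}
With Eq.~\eqref{low}, induction yields $G_i\le Cz_0$ for $i\le n+1$ and small $w_0$.
In particular $z_0\ne0$, and we normalize to $z_0=1$.

For $i\le n$, the $y$ derivative of $\delta\nu^{(i)}\circ R$ is $O(w_0)$ in $L^2$.
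Along a subsequence, these functions and $Y$ therefore converge uniformly to constants.
Take the polynomial $\delta\nu$ that has these constants as its derivatives at $s_0$, and solve the $w=0$ equation for $Y$ with the limiting initial value.
The $j$th derivative of $\delta\Omega$ is an expression $\cO_{j+2}$, whose coefficients are continuous at $w=0$.
For the limiting solution it thus vanishes at $s_0$ for all $j\le n-2$.
Lemma~\ref{circular} gives $z_0=0$, a contradiction.

\emph{Step 4: continuation in the eccentricity.}
Use $\delta\nu''\circ R$, $\delta\nu(R(0))$, $\delta\nu'(R(0))$, $\delta E(0)$ and $\delta L(0)$ as unknowns.
Locally in $e_0$, the operators $\cA$ on the $(l,q)$ window then act between fixed Hilbert spaces.
They are analytic in $e_0$ in the operator norm, because their kernels are.
By Step 2, zero is either outside the spectrum of $\cA^*\cA$ or an isolated eigenvalue of finite multiplicity.
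For an analytic self-adjoint family, the eigenvalues that emerge from such an eigenvalue are analytic in the parameter \cite{Kato}.
Near each $e_0$, therefore, $\cA$ fails to be injective either everywhere or only at isolated points.
The points of the first kind form an open and closed subset of $(0,e_\text{max})$, and by Step 3 this subset is empty.

Let $\mathcal Z$ be the union of the isolated exceptional values over all $(l,q)$, for $n=n_0$. It is countable.
If $X_0$ satisfies Eq.~\eqref{overlap}, it contains windows whose ends come arbitrarily close to $t=T$.
A null vector for $X_0$ restricts to a null vector on each of them.
For $e_0\notin\mathcal Z$ it therefore vanishes, and $\cA$ is injective for all $n\ge n_0$.

\emph{Step 5: the nonlinear estimate.}
The upper bound on $\cA$ and Eq.~\eqref{fredholm} hold uniformly for the linearizations $\cA_X$ about systems $X$ near $X_0$.
The compact terms can also be dropped uniformly.
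Otherwise there would be systems $X_j\to X_0$ and unit vectors $\delta X_j$ with $\cA_{X_j}\delta X_j\to0$.
After extension to a fixed interval, a subsequence converges weakly, and strongly in the compact norms.
Its limit is a null vector of $\cA$, and it is nonzero by Eq.~\eqref{fredholm}, contrary to Step 4.

It remains to absorb the quadratic remainder, for which we use interpolation as in Ref.~\cite{Stefanov}.
Let $\delta X=\tilde X-X$, and let $I'$ be the union of the ranges visited by the systems on the straight line from $X$ to $\tilde X$.
The frequencies and rates are integrals over $x$ of smooth functions of finitely many derivatives and divided differences of $\nu$.
Hence, for some $n_2$ depending on $n$, the map from $X$ to $\Omega$ has bounded first and second derivatives from $C^{n_2}\times\mathbb R^2$ to $C^{n+1}$.
At each system, these derivatives involve $\delta\nu$ only on the range that the system visits.
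Taylor's formula gives
\begin{equation}
\|\tilde\Omega-\Omega-\cA_X\delta X\|_{H^{n+1}}\le C\,b(I')^2,\qquad
b(I')=\|\delta\nu\|_{C^{n_2}(I')}+|Y(0)|.
\end{equation}
The endpoints of $I'$ and $I$ differ by at most $Cb(I')$.
For $n_1>n_2$ this implies $b(I')\le b(I)+C\varepsilon\,b(I')$, so $b(I')\le2b(I)$ for small $\varepsilon$.
For $n_1\ge2n_2+2$, the inequality $\|g\|^2_{C^{n_2}}\le C\|g\|_{L^2}\|g\|_{H^{2n_2+2}}$ gives $b(I)^2\le C\varepsilon\,d_n$.
The remainder is thus at most $C\varepsilon\,d_n$, and Eq.~\eqref{bilip} follows for small $\varepsilon$.

\emph{Step 6: sharpness.}
If $r_2(T)>r_1(0)$, no turning point enters the interval $(r_1(0),r_2(T))$.
Let $g\neq0$ be smooth with compact support in this interval, and take $\delta\nu=j^{-2}g(r)\sin jr$ and $Y(0)=0$.
The change of density stays of order one as $j\to\infty$.
Every average in Lemma~\ref{response} is the integral of $\delta\nu$ against a function of $(r,t)$ that is smooth on the support of $g$.
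Repeated integration by parts shows that $\delta\Omega$ and all its derivatives decay faster than any power of $j$.
So $\cA$ has no lower bound in any of these norms, whereas the nonlinear lower bound would imply one.
\end{proof}

Theorem~\ref{main} also bounds the density in terms of the dephasing itself.
After its mean is removed, $\mu(\Phi-\tilde\Phi)$ is bounded in any prescribed Sobolev norm when $n_1$ is large enough.
Interpolating between that norm and $L^2$, we obtain for any $0<\kappa<1$
\begin{equation}
\MB^2\max_I|\rho-\tilde\rho|\le C_\kappa\Big(\frac{\mu}{\MB}\,\Delta\Phi\Big)^{\kappa}.
\label{holder}
\end{equation}

At linear order, an aligned spin $a_*$ of the SMBH can be added to the unknowns, provided that the loss law extends analytically to equatorial Kerr orbits and keeps (D2)--(D4).
The spin enters Steps 1--4 as one more, constant, component of $Y$, and Appendix~\ref{appC} shows that Lemma~\ref{circular} still holds.
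The linearized map therefore remains injective outside a countable set of eccentricities.

We now apply the theorem to the halos of Ref.~\cite{Zhao}. Their mass functions obey
\begin{equation}
m'=\Sigma\,(r-2\MB)\,F(r/a_0),
\label{family}
\end{equation}
where $F(y)=(1+y)^{-3}$, $(1+y)^{-2}$ and $(1+y^2)^{-1}$ for the Hernquist, NFW and Burkert types.
We keep the name used there for the last type, although it has a cusp.
For $a_0\gg\MB$, and with the cutoff at $5a_0$ used for the last two types, $\Sigma a_0^2/M$ equals $2$, $(\ln6-5/6)^{-1}$ and $2/\ln26$, respectively.

\begin{corollary}
\label{types}
Let $X_0$ be as in Theorem~\ref{main}(a), and let $\varepsilon$ be small enough.
Let $X$ be $\varepsilon/2$-close to $X_0$, with a Hernquist-type or NFW-type halo, $a_0\ge6r_2(0)$ and $\Sigma$ sufficiently small.
Minimize $\Delta\Phi$ over the masses, initial orbit and halo parameters of all $\varepsilon$-close systems of another type, with scale radius at least $4r_2(0)$. Then
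\begin{equation}
C^{-1}\le\Delta\Phi_\text{min}\Big/\left[\frac{\MB}{\mu}\,\frac{M\MB}{a_0^2}\Big(\frac{\MB}{a_0}\Big)^{j}\right]\le C.
\label{threshold}
\end{equation}
Here $j=0$ for a vacuum fit, $j=1$ for a Burkert-type fit, and $j=2$ when the Hernquist type is fitted with the NFW type or conversely.
The constant depends only on the loss law and the reference orbital segment.
\end{corollary}

\begin{proof}
The difference $m'-\tilde m'$ is a polynomial of degree at most four, divided by a polynomial that is uniformly bounded above and away from zero on the complex disk $|r|\le2r_2(0)$.
All its $C^k(I)$ norms are therefore uniformly equivalent to its maximum $D$ on this disk.
By Eq.~\eqref{field}, all the distances $d_n$ are then equivalent, and $d_n\ge D/C$.
Apply Eq.~\eqref{bilip} at orders $n$ and $2n+2$, and use $\|g\|^2_{H^{n+2}}\le C\|g\|_{L^2}\|g\|_{H^{2n+4}}$ for the phase difference.
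This gives $C^{-1}d_n\le\mu\Delta\Phi\le Cd_n$.

For the lower bound, evaluate $m'-\tilde m'$ at $r=2\MB$, which gives $\tilde\Sigma\,|\MB-\tilde M_\text{BH}|\le CD$.
The maximum principle then gives $|\Sigma F-\tilde\Sigma\tilde F|\le CD$ on the disk.
So the first three Taylor coefficients $(t_0,t_1,t_2)$ of $\Sigma F(r/a_0)$ differ between the two systems by at most $CD$.
For the Hernquist, NFW and Burkert types they are
\begin{equation}
\Sigma\Big(1,-\frac3{a_0},\frac6{a_0^2}\Big),\qquad
\Sigma\Big(1,-\frac2{a_0},\frac3{a_0^2}\Big),\qquad
\Sigma\Big(1,0,-\frac1{a_0^2}\Big).
\end{equation}
Comparing $t_0$ for a vacuum fit and $t_1$ for a Burkert-type fit gives $CD\ge\Sigma/a_0^j$ for $j=0,1$.
The combination $t_0t_2-\frac34t_1^2$ vanishes for every NFW-type halo and equals $-3\Sigma^2/(4a_0^2)$ for the Hernquist type.
Likewise, $t_0t_2-\frac23t_1^2$ vanishes for every Hernquist-type halo and equals $\Sigma^2/(3a_0^2)$ for the NFW type.
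In either case $\Sigma^2/a_0^2\le C(\Sigma D+D^2)$, and hence $CD\ge\Sigma/a_0^2$.

For the upper bound, give the fit the same $\MB$, $E(0)$ and $L(0)$, and the same $\nu$ at one point of $I$.
The last condition can always be met by the choice of $\lambda$ in Eq.~\eqref{scale}.
For the halo fits, also take $\tilde\Sigma=\Sigma$.
Choose $\tilde a_0=a_0$ for the Burkert type, and $a_0^\text{NFW}=\frac23a_0^\text{HQ}$ for $j=2$.
Then $d_n\le C\Sigma/a_0^j$.
\end{proof}

At fixed mass ratio, Eq.~\eqref{threshold} replaces thresholds on $M/a_0$ by thresholds on $M/a_0^2$, $M/a_0^3$ and $M/a_0^4$.
Its upper bounds for $j=0,1$ are of the kind found for exponential halos in Ref.~\cite{Alipour}.
The lower bounds show that no further refitting within the neighborhood changes the powers.

An order-of-magnitude estimate shows the size of the change.
For a Hernquist-type halo with $M=100\MB$ and $M/a_0=10^{-5}$, Eq.~\eqref{family} gives $rm'/m\simeq1.6\times10^{-10}$ at $r=10\MB$.
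The fractional change of $\dot\Omega_\phi$ is about $c_\sigma rm'/m\lesssim3\times10^{-8}$.
One year of inspiral at $\MB=10^6M_\odot$ contains about $2\times10^5$ rad of orbital phase, so the dephasing from vacuum is of order $10^{-2}$ rad or less.
The matched NFW-type density differs from this one by a fraction $\frac34(r/a_0)^2\sim10^{-12}$.
The much larger dephasing found at this compactness in Ref.~\cite{Zhao} is consistent with the constant factor $1-2M/a_0$ in the Hernquist metric, which Eq.~\eqref{scale} removes.

\section{CONCLUSION AND DISCUSSION}
\label{conclusion}

We have shown that one eccentric EMRI can distinguish DM halos without any assumption about their profile and without knowledge of the binary masses.
Under the hypotheses of Theorem~\ref{main}, the only exact degeneracies are the overall scale and changes of the halo that leave the metric unchanged on the radii visited.
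Stable recovery begins when the apastron passes the initial periastron.
Before that time, fine structure at the radii that no turning point has reached is suppressed faster than any power of its wavenumber, although the SCO crosses those radii on every orbit.
For the three standard halo types, Corollary~\ref{types} fixes the dependence of the refitted dephasing on $M$ and $a_0$.

The theorem is local, so it does not exclude a second solution far from the reference inspiral.
We have not computed its constants, and Eq.~\eqref{threshold} is a scaling law rather than a detector forecast.
Measuring $\Phi_r$ also requires detectable eccentric harmonics.
The proof does not locate the set $\mathcal Z$, which may be empty.
We established regularity for small eccentricity down to $6.2\MB$ and for any eccentricity in the weak field. For other orbits it has to be checked from Eq.~\eqref{det} and the signs of $\dot r_1$ and $\dot r_2$.

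We assumed that the loss law, including the Coulomb logarithm, is known and local.
Some such assumption is necessary, because freely adjustable losses can reproduce both vacuum phases \cite{Alipour}.
Halo feedback \cite{Kavanagh}, an unknown velocity distribution \cite{Vicente}, the nonlocal response of the halo to the waves \cite{Gliorio} and finite spin lie outside the present model.

\appendix

\section{The linear response}
\label{appA}

We first prove Lemma~\ref{response}.
Put $z=w^2$, and let $J_r=(2\pi)^{-1}\oint p_r\,dr$ with $p_r^2=B(E^2/A-1-L^2/r^2)$.
For stable Schwarzschild orbits, $(u^r)^2$ is $z-(r-s)^2$ times a positive analytic function of $(r,s,z)$.
The pairs $(s,z)$, $(E,L)$ and $J=(J_r,L)$ are analytic coordinates up to $z=0$, and $J_r/z>0$.
A time average has the form $\bar g=\av{Wg}$, with $W(r,s,z)$ positive and analytic.
By (D3), $dz/ds$ is $z$ times an analytic function, which proves the statement about $dw/ds$.

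At fixed $E$ and $L$ we have $\partial_Ep_r=dt/dr$ and $\delta p_r=-\mathfrak h\,dt/dr$, where
\begin{equation}
\mathfrak h=E\,\delta\nu-\frac{rA}{E}(u^r)^2\,\delta\nu'.
\label{hloc}
\end{equation}
Let $\mathsf H$ be the Hessian of $E(J)$. Since $\Omega=\nabla_JE$,
\begin{equation}
\delta J_r=\frac{\delta E-\Omega_\phi\,\delta L-\bar{\mathfrak h}}{\Omega_r},\qquad
\delta\Omega=\mathsf H\,\delta J+\nabla_J\bar{\mathfrak h}.
\label{dOmega}
\end{equation}
The average of Eq.~\eqref{hloc} has the form
\begin{equation}
\bar{\mathfrak h}=\av{\alpha\,\delta\nu}+z\av{(1-x^2)\,\beta\,\delta\nu'},
\label{form}
\end{equation}
with $\alpha$ and $\beta$ analytic in $(r,s,z)$.
For a fixed function $g(r)$, Eq.~\eqref{ibp} gives
\begin{equation}
\begin{aligned}
\partial_s\av g&=\av{g'},&\qquad \partial_z\av g&=\tfrac12\av{(1-x^2)g''},\\
\partial_s\big[z\av{(1-x^2)g}\big]&=w\av{xg},& \partial_z\big[z\av{(1-x^2)g}\big]&=\tfrac12\av g.
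\end{aligned}
\label{rules}
\end{equation}
Because $\partial z/\partial L=O(z)$ at fixed $J_r$, it follows that
\begin{equation}
\begin{split}
\delta\Omega_\phi&=\av{k_1\,\delta\nu'}+z\av{(1-x^2)\,k_2\,\delta\nu''}+\cO_0,\\
\delta\Omega_r&=\av{(1-x^2)\,k_3\,\delta\nu''}+\cO_1.
\end{split}
\label{freq}
\end{equation}
At $w=0$ the kernels $k_1$ and $k_3$ are independent of $x$.
There $\alpha=E$ and $J_r/z=E\Omega_r/(2A^2)$, so $k_3=A^2/\Omega_r$.

Apart from terms proportional to $Y$, the variation of $\bar f$ has two parts.
The first comes from varying $f$ itself.
Its kernel for $\delta\nu''$ is an analytic function of $(r,s,z)$, so it is independent of $x$ at $w=0$.
By (D1), its $\delta\nu'''$ term carries the factor $z^2(1-x^2)^2$, and Eq.~\eqref{ibp} converts this term to $\cO_2$ with a kernel that vanishes at $w=0$.
The second part comes from varying the measure.
Since $\oint g\,dt=\partial_E\oint g\,p_r\,dr$, it equals
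\begin{equation}
-\frac{\Omega_r}{2\pi}\,\partial_E\oint(f-\bar f)\,\mathfrak h\,dt,
\end{equation}
where the function $f(r)-\bar f$ is held fixed in the differentiation.
By Eq.~\eqref{rules}, its kernel for $\delta\nu''$ is proportional to $(1-x^2)(f-\bar f)$, which vanishes at $w=0$.
Hence $dY/ds=\av{k_4\,\delta\nu''}+\cO_1$, with $k_4$ independent of $x$ at $w=0$.

Now differentiate Eq.~\eqref{freq} with Eq.~\eqref{diff}, and remove $\delta\nu'''$ with Eq.~\eqref{ibp}.
This gives Eq.~\eqref{lin}.
The term with $k_2$ contributes only $O(w)$ to $K_\phi$, so $K_\phi$ is independent of $x$ at $w=0$.
In the second equation, $K_r=xk_3$ at $w=0$.
For $w>0$ the calculation needs only smoothness of the background and simple turning points.
This proves Lemma~\ref{response}.

We next evaluate $\mathcal D$ for the law \eqref{law}.
Write $\delta\dot\Omega=\overline{\bm K\,\delta\nu''}+\dots$, omitting terms with fewer derivatives.
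For $w>0$, $\mathcal D$ is a nonzero multiple of $\det(\bm K_1,\bm K_2)$, where $\bm K_i=\bm K(r_i)$.
Define
\begin{equation}
\theta_i=\frac{\dot\phi(r_i)-\Omega_\phi}{\Omega_r},\qquad
\bm t_i=(\theta_i,1),\qquad \bm n_i=(1,-\theta_i),\qquad \mathcal R(r)=(u^r)^2.
\end{equation}
In the quadrupole rates, $\nu''$ is always multiplied by $\dot r^2$, so only the drag contributes to $\delta\dot J$ at a turning point.
There $\delta\dot E=\dot\phi\,\delta\dot L$, and the contribution to $\bm K_i$ is $-\gamma_i\mathsf H\bm t_i$, with $\gamma_i=\mu(\ln\Lambda+\Lambda_a)A^2r^2\dot\phi/v^3$ evaluated at $r_i$.

The term $(\dot J\cdot\nabla_J)\nabla_J\bar{\mathfrak h}$ contributes at $r_i$ only when both derivatives act on the position of that turning point.
Near $r_i$, the two terms of $\bar{\mathfrak h}$ are integrals of $|r-r_i|^{-1/2}\delta\nu$ and $|r-r_i|^{1/2}\delta\nu'$.
Differentiating twice gives the contribution $\beta_i\dot r_i\nabla_Jr_i$, where
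\begin{equation}
\beta_i=E+\frac{rA\mathcal R'}{2E}=E\Big(1-\frac{\MB}{r}\Big)+\frac{A^2L^2}{Er^2}>0,\qquad
\nabla_Jr_i=-\frac{2E\Omega_r}{\mathcal R'}\,\bm n_i
\end{equation}
are evaluated at $r_i$.
Put $b_i=2E\Omega_r\beta_i|\dot r_i/\mathcal R'(r_i)|$.
For decreasing turning points, $\bm K_1=-\gamma_1\mathsf H\bm t_1+b_1\bm n_1$ and $\bm K_2=-\gamma_2\mathsf H\bm t_2-b_2\bm n_2$.
Therefore
\begin{equation}
\det(\bm K_1,\bm K_2)=(\theta_1-\theta_2)(\gamma_1\gamma_2\det\mathsf H-b_1b_2)-(\gamma_1b_2+\gamma_2b_1)\,\bm t_1\cdot\mathsf H\bm t_2.
\label{det}
\end{equation}
As $w\to0$, $w$ times this expression tends to a positive multiple of $c_\sigma$ in Eq.~\eqref{csigma}.
Appendix~\ref{appC} obtains the same condition independently.

In the weak field, with $\MB=1$ and $\mathcal J=J_r+L$, the energy is \cite{Damour}
\begin{equation}
E=1-\frac1{2\mathcal J^2}-\frac{3}{\mathcal J^3L}+\frac{15}{8\mathcal J^4}+\dots.
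\end{equation}
At leading order, $\det\mathsf H=18/(\mathcal J^7L^3)>0$ and $-\bm t_1\cdot\mathsf H\bm t_2=3\dot\phi(r_1)\dot\phi(r_2)/(\mathcal J^4\Omega_r^2)>0$.
Since $\theta_1>\theta_2$, the only negative term in Eq.~\eqref{det} is the one containing $b_1b_2$.
For $e\le e_1<1$ we have $\theta_1-\theta_2\sim e$, $b_i\sim\mu p^{-5/2}/e$ and $\gamma_i\sim\mu p^2$.
The negative term is thus smaller than the last term by a factor $O(p^{-5/2})$.
Finally, the equations of Ref.~\cite{Peters} give $\dot r_2<0$ and $\dot r_1\propto-(192-112e+168e^2+47e^3)<0$.
These orbits are therefore regular for large $p$.

\section{Recovering a function from two averages}
\label{appB}

We prove Lemma~\ref{averages}.
After $g$ is extended to the real line, $U$ and $V$ are obtained from it by the Fourier multipliers $J_0(\omega)$ and $iJ_1(\omega)$.
These Bessel functions are $O(|\omega|^{-1/2})$, which gives the upper bound.
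For the lower bound it suffices to treat smooth $g$ and $n=1$, because the averages commute with differentiation.

For $0\le h\le1$, define
\begin{equation}
\Psi(y,h)=\frac1\pi\int_0^\pi g(y+h\cos\vartheta)\,d\vartheta.
\end{equation}
This is an angular average of plane waves, so $\Psi_{yy}=\Psi_{hh}+\Psi_h/h$.
At $h=1$ we have $\Psi_y=U'$ and $\Psi_h=V'$.
We adapt the multiplier argument of Komornik \cite{Komornik}.
With $\psi=\Psi-\Psi(y,1)$, let
\begin{equation}
\mathcal E=\frac12\int_0^1(\Psi_y^2+\Psi_h^2)\,h\,dh,\qquad
\mathcal P=\int_0^1\Psi_y\Big(h\Psi_h+\frac\psi2\Big)h\,dh.
\end{equation}
The wave equation gives
\begin{equation}
\mathcal E'=U'V',\qquad
\mathcal P'=\frac{U'^2+V'^2}{2}-\mathcal E-\frac{U'}{2}\int_0^1\Psi_y\,h\,dh.
\label{mult}
\end{equation}
Since $\psi(y,1)=0$, integration by parts gives
\begin{equation}
\int_0^1\Big(h\Psi_h+\frac\psi2\Big)^2h\,dh=\int_0^1\Big(h^2\Psi_h^2-\frac34\psi^2\Big)h\,dh\le\int_0^1\Psi_h^2\,h\,dh.
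\end{equation}
Hence $|\mathcal P|\le\mathcal E$. Also, $|\int_0^1\Psi_yh\,dh|\le\sqrt{\mathcal E}$.

Let $\mathcal Q=\int_{-\ell}^0(U'^2+V'^2)\,dy$ and $\mathcal E_*=\max\mathcal E$.
The first of Eqs.~\eqref{mult} gives $\mathcal E\ge\mathcal E_*-\mathcal Q/2$.
Integrating the second one, we find
\begin{equation}
(\ell-2)\,\mathcal E_*\le\frac{\ell+1}{2}\,\mathcal Q+\frac12\sqrt{\ell\,\mathcal Q\,\mathcal E_*}.
\end{equation}
Thus $\mathcal E_*\le C\mathcal Q$ when $\ell>2$.

It remains to relate $\mathcal E$ to $g$.
Expand $g(y+h\cos\vartheta)=g_0/2+\sum_{k\ge1}g_k\cos k\vartheta$, and let $\hat g_k$ be the corresponding coefficients of $g'$.
Differentiating in $\vartheta$ and in $h$ gives
\begin{equation}
kg_k=\frac h2(\hat g_{k-1}-\hat g_{k+1}),\qquad \partial_hg_k=\frac12(\hat g_{k-1}+\hat g_{k+1}).
\end{equation}
The sum of the products telescopes:
\begin{equation}
\partial_h\sum_{k\ge1}kg_k^2=\frac h2(\hat g_0^2+\hat g_1^2)=2h(\Psi_y^2+\Psi_h^2).
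\end{equation}
At $h=1$, therefore, $\sum kg_k^2=4\mathcal E$ and $g_0=2U$.

Up to a constant factor, $\sum kg_k^2$ is the double integral over the circle of the squared difference of $g(y+\cos\vartheta)$, with weight $\sin^{-2}[(\vartheta-\vartheta')/2]$.
For $0\le\vartheta,\vartheta'\le\pi$,
\begin{equation}
\frac{\sin\vartheta\,\sin\vartheta'}{(\cos\vartheta-\cos\vartheta')^2}\le\frac{1}{4\sin^2[(\vartheta-\vartheta')/2]}.
\end{equation}
So $\sum kg_k^2$ controls $\iint[g(x)-g(x')]^2(x-x')^{-2}dx\,dx'$ over $[y-1,y+1]^2$, and
\begin{equation}
\|g\|^2_{H^{1/2}(y-1,y+1)}\le C\big[\mathcal E(y)+U(y)^2\big]\le C\big(\|U\|_{H^1}^2+\|V\|_{H^1}^2\big).
\end{equation}
Finitely many overlapping intervals of this kind cover $[-\ell-1,1]$, which completes the proof.

\section{The circular limit}
\label{appC}

We prove Lemma~\ref{circular}.
With $u=m/r$ and $\sigma=rm'/m$, circular orbits satisfy (see, for example, Ref.~\cite{Alipour})
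\begin{equation}
L^2=\frac{r^2m}{r-3m},\qquad \Omega_\phi^2=\frac{N^2u^3}{m^2},\qquad \frac{\Omega_r^2}{\Omega_\phi^2}=1-6u+\sigma.
\label{circ}
\end{equation}
By (D1) and (D2), their chirp has the form $\dot\Omega_\phi/\Omega_\phi^2=(\mu/m)\,\mathcal C(u,\sigma)$.
We define $c_\sigma=\partial_\sigma\ln\mathcal C$ at $\sigma=0$.
Only $\sigma$ contains $\nu''$, so $C_\phi$ is a nonzero multiple of $c_\sigma$.
Equation \eqref{circ} gives
\begin{equation}
\frac{d\ln\Omega_\phi}{d\ln L}=-\frac{(3-6u-\sigma)(1-3u)}{(1-6u+\sigma)(1-2u)}.
\end{equation}
For the law \eqref{law}, the ratio of the drag torque to the GW torque is $\frac5{32}(\ln\Lambda+\Lambda_a)\,\sigma u^{-5/2}$.
These two facts give Eq.~\eqref{csigma}.

For a perturbed orbit, evaluate $u$, $\sigma$, $m$ and $N$ on the circular orbit with the same $\Omega_\phi$, and put
\begin{equation}
\xi=\delta\ln u,\qquad \zeta=\delta(e^2),\qquad \chi=\delta\ln(\mu/m).
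\end{equation}
Suppose first that $\delta\Omega$ vanishes identically.
The second of Eqs.~\eqref{circ} gives $3\xi=2\,\delta\ln(m/N)$, and the third gives
\begin{equation}
\sigma=6u\,\xi+c_0\,\zeta.
\label{sig}
\end{equation}
Here $c_0$ is the vacuum coefficient of $-e^2$ in $\Omega_r^2/\Omega_\phi^2$ at fixed $\Omega_\phi$.
The field equations, (D3) and the accretion law give
\begin{equation}
s\frac{d\xi}{ds}=\frac{2(1-3u)}{3(1-2u)}\,\sigma,\qquad
s\frac{d\zeta}{ds}=c_1\zeta,\qquad
s\frac{d\chi}{ds}=-(1+c_2)\,\sigma.
\label{ode}
\end{equation}
Since the chirp is unchanged,
\begin{equation}
\chi+c_u\xi+c_e\zeta+c_\sigma\sigma=0.
\label{chirp}
\end{equation}
All coefficients are analytic for $s>6\MB$.
By (D4), the leading periastron advance and the equations of Ref.~\cite{Peters}, their limits as $s\to\infty$ are
\begin{equation}
\begin{gathered}
\frac{c_0}{u}\to6,\qquad c_1\to\frac{19}{6},\qquad c_u\to\frac52,\qquad c_e\to\frac{157}{24},\\
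u^{5/2}c_2\to\frac5{64}\Lambda_a,\qquad u^{5/2}c_\sigma\to\frac5{32}(\ln\Lambda+\Lambda_a).
\end{gathered}
\end{equation}

Equations \eqref{sig} and \eqref{ode} have a three-dimensional space of solutions, all analytic for $s>6\MB$.
If one of them satisfies Eq.~\eqref{chirp} near $s_0$, it does so for all $s$, and we may examine $s\to\infty$.
If $\zeta\neq0$, then $\xi=O(u\zeta)$ and $\sigma\simeq6u\zeta$.
In that case $\varpi=\sigma u^{-5/2}$ is asymptotic to a function whose logarithmic slope tends to $k=14/3$.
If $\zeta=0$ and $\xi\ne0$, then $\xi$ tends to a nonzero constant, and the slope is $k=3/2$.
In both cases $\xi$ and $\zeta$ are $o(\varpi)$, while l'H\^opital's rule gives $\chi/\varpi\to-5\Lambda_a/(64k)$.
Dividing Eq.~\eqref{chirp} by $\varpi$ yields
\begin{equation}
\ln\Lambda+\Big(1-\frac1{2k}\Big)\Lambda_a=0,
\label{contra}
\end{equation}
which is impossible.
Hence $\xi=\zeta=\sigma=0$, and Eq.~\eqref{chirp} gives $\chi=0$.

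The left side of Eq.~\eqref{chirp} thus ranges over a three-dimensional space of analytic functions.
Its nonzero members vanish at $s_0$ to a bounded order, and we choose $k_0-1$ larger than this bound.
If $\delta\Omega=O\big((s-s_0)^{k_0}\big)$, then Eqs.~\eqref{sig}--\eqref{chirp} hold up to $O\big((s-s_0)^{k_0-1}\big)$.
The exact solution of Eqs.~\eqref{sig} and \eqref{ode} with the same initial values satisfies Eq.~\eqref{chirp} to the same order, so $\xi=\zeta=\chi=0$ at $s_0$.
Together with $\delta\ln\mu=0$, this gives $\delta m=\delta N=0$, and hence $\delta\nu=\delta\nu'=0$, at $s_0$.
The conditions $\zeta=\delta\Omega_\phi=0$ then give $\delta E=\delta L=0$.
This proves Lemma~\ref{circular}.

An aligned spin adds $8a_*u^{3/2}[1+O(u)]$ to $\Omega_r^2/\Omega_\phi^2$, and it adds a term to Eq.~\eqref{chirp} that is bounded as $s\to\infty$.
The cases $\zeta\ne0$ and $\xi(\infty)\ne0$ are unchanged.
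If $\zeta=\xi(\infty)=0$ and $a_*\ne0$, then $\sigma\simeq-8a_*u^{3/2}$, and we obtain Eq.~\eqref{contra} with $k=1$, which is again impossible.
The lemma therefore holds with the additional conclusion $a_*=0$.

\end{document}
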